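\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Cubulations and the contracting Gromov product boundary]{Cubulations of a group need not have homeomorphic contracting boundaries with the Gromov product topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bdry}{\partial}
\newcommand{\from}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\begin{abstract}
We construct a group that acts freely and cocompactly on two CAT(0) square complexes whose contracting boundaries, with the Gromov product topology, are not homeomorphic. This answers two questions of Cashen in the negative, even for cube complexes and in the least possible dimension. It also shows that the factor system hypothesis cannot be removed from an invariance theorem of Abbott and Incerti-Medici. The construction realizes a spiral by a finite set of tiles that is deterministic for two different Euclidean structures at once.
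\end{abstract}
\maketitle

\section{Introduction}
The boundary of a hyperbolic space is a quasi-isometry invariant \cite{Gro87}, but the visual boundary of a CAT(0) space is not, even in the presence of a geometric group action \cite{CroKle00}. Charney and Sultan \cite{ChaSul15} recovered an invariant by keeping only the contracting rays and refining the topology. Another invariant topology was found by Cashen and Mackay \cite{CasMac19}.

Cashen \cite{Cas16} showed that some refinement is needed. He used a logarithmic spiral to build a quasi-isometry of CAT(0) spaces whose boundary map is discontinuous in the Gromov product topology, which in this setting is the topology inherited from the visual boundary. His spaces are not cocompact. He asked whether, for cocompact spaces, the boundary map must be a homeomorphism, and whether the two boundaries must at least be homeomorphic.

Subsequent work has concentrated on cube complexes. Incerti-Medici \cite{Inc21} described the topology in terms of hyperplanes in order to study this question. Abbott and Incerti-Medici \cite[Theorem~A]{AbbInc22} proved that two cubulations of a group have equivariantly homeomorphic contracting boundaries, provided both have factor systems. Shepherd \cite{She22} showed that factor systems need not exist. We prove that without them the conclusion fails, even if equivariance is not required.

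\begin{theorem}\label{thm:main}
For every $n$ there is a group that acts freely and cocompactly on $n$ CAT(0) square complexes whose contracting boundaries, with the Gromov product topology, are pairwise non-homeomorphic.
\end{theorem}

Dimension two is optimal, since trees are hyperbolic. Along the way we obtain a failure of continuity within a single complex.

\begin{theorem}\label{thm:aut}
There is a compact non-positively curved square complex whose fundamental group has an automorphism that acts discontinuously on the contracting boundary of the universal cover, with the Gromov product topology.
\end{theorem}

The shape of the example is Cashen's spiral. We build it from pentagons that are rectangles in two different ways. The difficulty is to tile arbitrarily large pentagons with finitely many tiles while keeping non-positive curvature in both metrics. The connection between deterministic tiles and square complexes goes back to Kari and Papasoglu \cite{KarPap99}, and Lukkarila \cite{Luk09} marked a diagonal with such tiles. We need to do so inside a sheared region, and for this we use a hierarchy in the spirit of \cite{DurRomShe12}, together with Barrington's theorem \cite{Bar89}. To pass from discontinuity to Theorem~\ref{thm:main} we adapt the cut set technique of Cashen and Macura \cite{CasMac11}.

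\section{The contracting boundary and rectangle complexes}
A geodesic in a proper CAT(0) space $X$ is \emph{contracting} if the balls disjoint from it have closest point projections of uniformly bounded diameter. This is equivalent to being Morse \cite{ChaSul15}. The contracting boundary with the Gromov product topology, $\bdry_c^{Gp}X$, is the subspace of the visual boundary $\bdry X$ consisting of the endpoints of contracting rays \cite{Cas16}.

A ray in a flat half-plane is not contracting. An axis of an isometry that bounds no flat half-plane is contracting \cite[Theorem~5.4]{BesFuj09}. If a group that is not virtually cyclic acts geometrically on $X$, then each of its orbits in $\bdry_c^{Gp}X$ is dense. Murray \cite{Mur19} proves this for the finer topology of Charney and Sultan.

A \emph{rectangle structure} on a polygonal complex assigns a positive rational length to each edge and selects four \emph{corners} among the vertices of each 2--cell, so that opposite sides have equal length. The cell becomes a Euclidean rectangle, with angle $\pi$ at its remaining vertices. A finite complex with a rectangle structure becomes a square complex after rescaling and subdividing.

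Let $D$ be a simply connected, oriented polygonal surface with two rectangle structures, in each of which every interior vertex has total angle $2\pi$. In each structure, developing $D$ into the plane gives every oriented edge a \emph{direction} in $\Z/4$. A \emph{labeling} of $D$ orients the edges and labels them from a finite set, so that the label of an edge determines both of its lengths and both of its directions. The \emph{type} of a cell is its labeled boundary, with the corners for both structures marked.

The labeling is \emph{deterministic} if there are finitely many types and, in either structure, the two labeled edge ends at a corner of a cell determine its type. In this case let $K$ be the complex with one vertex, one edge for each label, and one cell for each type. It inherits two rectangle structures and a map $D\to K$.

\begin{proposition}\label{prop:npc}
In both structures, $K$ is non-positively curved and $D\to K$ is locally an isometric embedding on the interior of $D$.
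\end{proposition}
\begin{proof}
Fix a structure. The directions define a map from the link of $K$ to the circle of length $2\pi$ that is isometric on each edge. The edges of the link have length $\pi/2$ or $\pi$. An embedded cycle shorter than $2\pi$ maps with degree zero, so it consists of two corners with the same edge ends. By determinism they belong to the same type. This is impossible, since a rectangle has only one corner with given directions.

The link of an interior vertex of $D$ maps isometrically to the circle, and hence isometrically into the link of $K$. Similarly, the two cells along an interior edge map to different sides of its image.
\end{proof}

\section{A sheared deterministic tiling}
Write $\square(x,y):=[x,x+1]\times[y,y+1]$, and call its bottom side the \emph{horizontal edge at} $(x,y)$. To \emph{truncate} a number to an interval is to replace it by the nearest point of the interval.

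We will construct a function $v$ that serves as a second height coordinate. Call a horizontal edge \emph{balanced} if $v$ agrees at its endpoints.

\begin{proposition}\label{prop:grid}
There are a function $v\from\Z^2\to\Z$ and an assignment of finitely many \emph{grid labels} to the edges of the unit square grid, with the following properties.
\begin{enumerate}
\item\label{g:v} We have $1\leq v(x,y+1)-v(x,y)\leq 11$ and $v(x,x)=-x+3(x\bmod 3)$. The horizontal edge at $(x,y)$ is balanced if $3$ divides $2x-y$.
\item\label{g:cut} For every $N$ there is a $y<0$ such that the horizontal edges at $(x,y)$ are balanced for all $0\leq x<N$.
\item\label{g:det} The grid labels of any two adjacent sides of a unit square determine those of the other two.
\item\label{g:know} The grid label of the horizontal edge at $(x,y)$ determines $x\bmod 3$, the truncation of $y-x$ to $[-10,10]$, and all differences of $v$ on $\{x,x+1\}\times[y-5,y+5]$.
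\item\label{g:quiet} Suppose $y\leq x$. If $y\geq x-5$, or if $\square(x,y)$ has an unbalanced horizontal side, then both vertical sides of $\square(x,y)$ have a fixed grid label $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a large integer $i_0$. A \emph{level} is an integer at least $i_0$. All implied constants are independent of $i_0$. The valuation of an integer means its 2--adic valuation.

\medskip\noindent\emph{The function.}
We refer to integers $s$ as \emph{strands}. For a level $j$ and $\nu\in\Z$, the \emph{gap} $(j,\nu)$ consists of the strands $s=3\nu16^j+r$ with $0\leq r<6^j$. For such a strand put
\[h_j(s):=\nu16^j-2^j(2r+1),\qquad\text{so that}\qquad(\nu-1)16^j<h_j(s)<\nu16^j.\]
Let $h(s):=h_j(s)$ for the least level $j$ at which $s$ lies in a gap, and let $h(s):=-\infty$ if there is none. Then $h(s)<s/3$. A finite value of $h$ determines $j$ by its valuation, then $\nu$, then $r$, so it is taken only once.

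Moreover, $h=\max_jh_j$. Indeed, if $s$ lies in gaps $(j',\nu')$ and $(j,\nu)$ with $j'<j$, then $\nu'16^{j'}\geq\nu16^j$. In the case of equality the two offsets $r$ agree, and otherwise $h_{j'}(s)>\nu16^j$. Either way, $h_{j'}(s)>h_j(s)$. Say that level $j$ \emph{kills} $s$ at height $y$ if $y<h_j(s)$.

Put $\sigma(x,y):=9\lfloor(2x-y)/3\rfloor$ and
\[v(x,y):=2y-\sigma(x,y)+\#\{s<\sigma(x,y)\mid y<h(s)\}.\]
The last set is finite, and it is empty when $y=x$. Direct computation gives:
\begin{align}
v(x,y)-v(x+1,y)&=\#\{s\in[\sigma(x,y),\sigma(x+1,y))\mid h(s)\leq y\},\label{eq:a}\\
v(x,y+1)-v(x,y)&=2+\#\{s\in[\sigma(x,y+1),\sigma(x,y))\mid h(s)\leq y\}\label{eq:b}\\
&\qquad-\#\{s<\sigma(x,y+1)\mid h(s)=y+1\}.\notag
\end{align}
The two intervals have length $0$ or $9$, and the last set has at most one element. Property (\ref{g:v}) follows.

\medskip\noindent\emph{Blocks and holes.}
The \emph{band} $(i,k)$ consists of the columns $k4^i\leq x<(k+1)4^i$. Its \emph{span} is the union of the bands $(i,k')$ with $k-12\leq k'<k+12$. The \emph{slot} $(i,n)$ consists of the heights $n16^i\leq y<(n+1)16^i$. The product of this band and slot is the \emph{block} $Q(i,k,n)$. If $i>i_0$, it is the \emph{parent} of 64 \emph{children} of level $i-1$.

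Fix a band $(i,k)$ and put $x_0:=k4^i$. Its \emph{holes} are the sets of heights
\[\{y\mid 6^i/9\leq 2x_0-y-\nu16^i\leq 2\cdot6^i/9\},\qquad\nu\in\Z.\]
Number them so that hole $n$ begins in slot $n$. It is then contained in slots $n$ and $n+1$. A hole is \emph{usable} if $|y-x_0|\geq16^i$ throughout it. All holes are usable except for at most three consecutive ones.

Let $x$ be in the span and $y$ in a usable hole. Then $|y-x|>5$. If $y<x$, then both horizontal sides of $\square(x,y)$ are balanced. To see this, note that the strands considered in \eqref{eq:a} at heights $y$ and $y+1$ are within $O(4^i)$ of $3(2x_0-y)$, so they lie in the gap $(i,\nu)$. They are all killed, since
\[(\nu-1)16^i\geq 2x_0-y-6^i-16^i\geq y+16^i-6^i>y+1.\]
Taking $k=0$ and $i$ large proves (\ref{g:cut}).

\medskip\noindent\emph{Wires and gates.}
Every block of level $i$ will receive a \emph{code} of $i^2$ bits. We first lay out the machinery that stores the codes. This layout does not depend on the codes themselves.

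Each band $(i,k)$ has one \emph{variable} $(\kappa,b)$ for each $\kappa\in\Z/16$ and $1\leq b\leq i^2$. A variable is carried by several \emph{wires}, each of which runs along a column. If $i=i_0$, every column of the band has one wire for each variable.

If $i>i_0$, the wires lie in the two \emph{stores} of the band, which are the bands $(i,k-2)$ and $(i,k+2)$. A store contains $2^{i-1}$ columns of valuation exactly $i$. In each store reserve a separate \emph{program} for every triple consisting of a child position, a bit of the child's code, and a class $\kappa$. A program is a run of $i^2\lfloor2^{i/2}\rfloor$ of these columns, with one wire each, carrying the variables $(\kappa,1),\dots,(\kappa,i^2)$ cyclically. There is room because $i_0$ is large. Every column has at most two wires of level above $i_0$, which we name according to whether they belong to a left or a right store.

For each block $Q=Q(i,k,n)$ and each bit $b$ we place two \emph{gates}. The \emph{write gate} goes in hole $n-3$ if that hole is usable, and in hole $n-6$ otherwise. The \emph{erase gate} goes in hole $n+3$ if that hole is usable, and in hole $n+6$ otherwise. Enumerate the triples consisting of $k\bmod25$, the bit $b$, and one of these four offsets by integers $0\leq\iota<100i^2$. The gate occupies the squares of the span at the least height $y$ in its hole with
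\[y\equiv2^i(2\iota+1)\pmod{4^i}.\]
Distinct gates are disjoint: two gates at the same height have the same level and the same $\iota$, so their spans are disjoint.

Each of the two gates performs the following \emph{actions}. It \emph{reads} every wire of two programs, one in each store of the parent's band. These are the programs reserved for the position of $Q$, the bit $b$, and the parent's slot number modulo 16. It \emph{flips} every wire that carries the variable $(n\bmod16,b)$ of the band $(i,k)$. All these wires lie in the span, in distinct columns, and the flips lie between the two programs. Thus, each square has at most one action. We record two features of the layout.
\begin{enumerate}
\item[(a)] A gate of level $j$ lies at a height of valuation $j$. If $j>i_0$, it acts only in columns divisible by $2^j$.
\item[(b)] Fix $x$ and $j$. The action of level $j$ at $(x,y)$ is a function of $y-x$ when $|y-x|\leq16^{j+1}$, and a function of $y\bmod16^{j+2}$ otherwise. Each function gives no action except at $O(j^2)$ arguments.
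\end{enumerate}

\textbf{Claim:} The codes can be chosen so that the following hold in each band of level $i$.
\begin{enumerate}
\item[(A)] The code of a block determines, at every position $(x,y)$ of the block, the action, the truncation of $y-x$ to $[-10,10]$, and the differences \eqref{eq:a} and \eqref{eq:b}.
\item[(B)] If $i>i_0$, each bit of a child's code is computed from the parent's code by a Boolean circuit of fan-in two and depth at most $i/10$. The circuit depends only on the band, the position of the child, and the bit.
\end{enumerate}

We first deduce the proposition from the Claim. Barrington's theorem \cite{Bar89} says the following. Given a circuit of fan-in two and depth $e$, and a 5--cycle $c\in S_5$, there is a sequence of at most $4^e$ instructions, each selecting one of two elements of $S_5$ according to one input bit, whose product is $c$ if the circuit outputs 1 and is the identity otherwise.

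Fix $c$. Install the instructions for each circuit of (B) along the corresponding program in the left store, using one cycle of the variables per instruction and trivial instructions in the unused columns. Do the same in the right store with $c^{-1}$.

Between the write gate and the erase gate for $Q(i,k,n)$ and $b$, give the variable $(n\bmod 16,b)$ the value of bit $b$ of the code of that block. These intervals of heights are disjoint for distinct $n$ in a class modulo 16. At all other heights give the variable the value 0. The code of a block is thus stored throughout its own slot and the two adjacent slots. In particular, it is stored at the heights of all gates of its children.

The grid label of a vertical edge inside a gate is the product of the elements selected by the reads to its left in that gate. All other vertical edges have label $1$. The label returns to $1$ at the end of a gate, and it is non-trivial at the flips precisely when the bit being written or erased is 1. Gates lie in usable holes, so (\ref{g:quiet}) holds.

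The grid label of the horizontal edge at $(x,y)$ consists of $y\bmod16^{i_0+1}$, the values of the wires of the column, and some constants of the column. These constants are $x\bmod3$, the instructions installed in the column, and the table that decodes the data in (A), for this column, from a code of level $i_0$. There are finitely many such labels. Each contains the codes of the current block of level $i_0$ and of the blocks above and below it, which gives (\ref{g:know}).

In particular, either horizontal side of a square determines its action. A read leaves the wires unchanged and multiplies the vertical label by a known element. A flip leaves the vertical label unchanged and changes one known wire if that label is non-trivial. With no action, neither changes. Each rule can be run from any corner, which proves (\ref{g:det}).

\medskip
We now prove the Claim. Let $Q$ have level $i$ and lower left corner $(x_0,y_0)$. Put $s_0:=3(2x_0-y_0)$ and $I:=s_0+[-4\cdot16^i,16^i]$. The interior of $I$ contains all values of $\sigma$ that occur in \eqref{eq:a} and \eqref{eq:b} on $Q$, and $I$ contains the corresponding intervals of the children. Recording strands relative to $s_0$, let the code consist of:
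\begin{enumerate}
\item[(c1)] $y_0\bmod3\cdot16^{5i}$;
\item[(c2)] $y_0-x_0$, truncated to $[-16^{5i},16^{5i}]$;
\item[(c3)] the set of strands in $I$ killed at height $y_0$ by levels $j\geq4i$;
\item[(c4)] the strand $s$ with $h(s)=y_0+16^i$, truncated to $I$, or the fact that there is none;
\item[(c5)] the action at $(x_0,y_0)$.
\end{enumerate}
At any height, a level kills an initial interval of each of its gaps. Gaps of level at least $4i$ begin at multiples of $3\cdot16^{4i}$, and $I$ contains at most one such multiple. Hence (c3) is a union of at most two intervals. The code therefore has $O(i)$ bits, and we pad it to length $i^2$.

For $j\geq4i$, the values of $h_j$ are multiples of $16^i$. Together with (a), this shows that (c3)--(c5) account for the whole contribution of these levels to (A).

For $j<4i$ we use (c1) and (c2), remembering that $x_0$ is a constant of the band. Let $y\in[y_0,y_0+16^i]$ be specified by $y-y_0$.
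\begin{enumerate}
\item[(i)] The actions of level $j$ at height $y$ are found from (b).
\item[(ii)] The gaps $(j,\nu)$ that meet $I$ are located relative to $s_0$ by (c1). The killed strands are those with $2^j(2r+1)<\nu16^j-y$. Now
\[\nu16^j-y=(\nu16^j-s_0/3)-(y-y_0)-2(y_0-x_0).\]
The first two terms are known and are $O(16^{4i})$. So (c2) either gives this number, or gives its sign and shows that its absolute value exceeds $16^j$. Either suffices.
\item[(iii)] Suppose $y$ has valuation $j$. Put $\nu:=\lceil y/16^j\rceil$. Then (c1) gives $\nu16^j-y=2^j(2r+1)$. A strand with $h(s)=y$ exists precisely when $r<6^j$ and $(r\bmod3\cdot16^{j'})\geq6^{j'}$ for all levels $j'<j$. In that case
\[s-s_0=3(\nu16^j-y_0)+r+6(y_0-x_0),\]
so (c2) gives the truncation of $s$ to $I$.
\end{enumerate}
This proves (A).

For (B), the entries (c1) and (c2) of a child are obtained by adding constants, reducing, and truncating. Its entry (c3) is obtained from the parent's by adjoining the strands killed by the four levels $4i-4\leq j<4i$ and restricting to the child's interval. By (ii), each of these levels contributes at most one interval. Its entries (c4) and (c5) are inherited, are empty, or are given by (iii) and (i) for one of these four levels.

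This computation has a bounded number of rounds. A round consists of polynomially many parallel operations of the following kinds: addition, comparison, or division with remainder by $2^t$ or $3\cdot2^t$, on integers of $O(i)$ bits; a look-up in a table with $O(i^2)$ entries; or a conjunction or disjunction of polynomially many bits. Each has circuits of depth $O(\log^2i)$, so (B) holds when $i_0$ is large.
\end{proof}

\section{A spiral in a cocompact square complex}
The two rectangle structures in this section are called $X$ and $Y$. We list the lengths of an edge in this order.

\begin{proposition}\label{prop:spiral}
There is a finite complex $K$ with one vertex and two non-positively curved rectangle structures, whose universal cover contains a periodic edge path $\alpha$ and vertices $z_n$ with the following properties.
\begin{enumerate}
\item In both structures, consecutive edges of $\alpha$ are at distance $3\pi/2$ in the link. In particular, $\alpha$ is a contracting geodesic.
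\item In $X$, the $z_n$ go to infinity in a flat half-plane.
\item In $Y$, the $z_n$ converge to $\alpha(\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct a surface $D$ and a deterministic labeling of it. Numbered properties refer to Proposition~\ref{prop:grid}.

\medskip\noindent\emph{Hinges.}
Given an even $N$, choose $y_*$ as in (\ref{g:cut}). In the grid on $[0,N]\times[y_*,N]$, delete the horizontal edges at the points $(x,x)$ and the unbalanced horizontal edges below them. Each column now consists of \emph{squares} above the diagonal, one \emph{joint} containing $\square(x,x)$, and \emph{bricks} below the joint. By (\ref{g:v}), every cell has height at most 4.

The sides of the squares, together with the top and left sides of each $\square(x,x)$, are \emph{$A$--edges}. The other horizontal edges are \emph{$H$--edges}, and the other vertical edges are \emph{$S$--edges}. Orient all edges downward or rightward. Number the columns $1,\dots,N$ from the left, and the top $N$ rows $1,\dots,N$ from the top. The diagonal square of column $s$ lies in row $s^*:=N+1-s$.

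Let $v'$ agree with $v$ off the diagonal, and put $v'(x,x):=6-x$. Given positive rationals $a_s$ and $b_t$, assign lengths as follows:
\begin{center}
\begin{tabular}{ll}
horizontal $A$--edge in column $s$ & $(a_s,\,1)$\\
vertical $A$--edge in row $t$ & $(1,\,b_t)$\\
$H$--edge in column $s$ & $(a_s,\,b_{s^*})$\\
$S$--edge between $(x,y)$ and $(x,y+1)$ & $(1,\,v'(x,y+1)-v'(x,y))$
\end{tabular}
\end{center}
By (\ref{g:v}), the last entry is an integer in $[1,17]$. In $X$, the cells have their usual corners. In $Y$ they do too, except that the joint containing $\square(x,x)$ has a corner at $(x,x)$ instead of $(x+1,x+1)$. Opposite sides have equal $Y$--length, because $H$--edges are balanced and $v'(x+1,x+1)=v'(x,x)-1$. At an interior vertex $(x,x)$ the two joints exchange the angles $\pi/2$ and $\pi$, so both structures are flat.

Call this complex a \emph{hinge}. It is a pentagon with vertices
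\[O=(0,N),\quad P=(0,0),\quad Q=(0,y_*),\quad Q'=(N,y_*),\quad P'=(N,N).\]
In $X$ it is the rectangle $OQQ'P'$, and in $Y$ it is the rectangle $OPQQ'$. Thus the outward normal of $QQ'$ points along $OP$ in $X$, and along $OP'$ in $Y$.

\medskip\noindent\emph{The surface.}
We build $D$ outward in rings between curves $\alpha=C_0,C_1,\dots$. Each $C_n$ consists of \emph{sides} indexed by $k\in\Z$, in counterclockwise order. In both structures the sides are straight, and the curve turns left by $\pi/2$ between them. The construction is invariant under the shift $k\mapsto k+1$.

Each side is divided into \emph{units}. A unit has $X$--length 1 and integral $Y$--length at most 17, and is a single edge or a pair of $H$--edges. A side of $C_0$ is a single edge of lengths $(1,1)$, of a new sort $Z$. Suppose the sides of $C_n$ have $q$ units. Let $\lambda$ be a constant to be chosen below, and put
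\[m:=2q,\qquad p:=m+3q\lambda,\qquad N:=2p+2.\]
The next ring is made in four steps.

\emph{Padding.} Attach to each side a product strip whose thickness is an edge of a new sort $F$, of lengths $(1,2)$, and fill each corner with a product of two $F$--edges. Do this $q$ times. A side now consists of $q$ $F$--edges, copies of the $q$ old units, and $q$ more $F$--edges. Mark the point before the last $q$ edges. The part before the mark has $X$--length $m$, and the part after it has $Y$--length $m$.

\emph{Converters.} Attach to each side a grid with one column for each of its $3q$ units and with $3q\lambda$ rows. Its radial edges are $A$--edges of lengths $(1,1)$, oriented outward. Between consecutive rows, each unit is a single edge of a new sort $E$. On the outer side, each unit before the mark is a single edge, and each unit after the mark is divided into two edges of lengths $(1/2,1)$.

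\emph{Hinges.} For $s\leq m$ put $a_s:=1/2$, and let $b_s$ be the $Y$--length of the $s$--th unit counted backward from the mark. For $s>m$ put $a_s=b_s:=1$. From the resulting hinge remove the squares in column $s$ and row $t$ with
\[\min\{s,t\}\leq m\quad\text{and}\quad\max\{s,t\}\leq p.\]
This leaves a notch with four sides. For each $k$ glue a copy of the hinge along its notch to, in order: the outer side of converter $k$ after the mark, the end of converter $k$, the start of converter $k+1$, and the outer side of converter $k+1$ before the mark. Glue what remains of $OP'$ in hinge $k$ to what remains of $OP$ in hinge $k+1$.

\emph{Fillers.} At $P'$ in hinge $k$, which is $P$ in hinge $k+1$, the two hinges have total angle $3\pi/2$ in both structures. Attach there the product of $P'Q'$ in hinge $k$ with $PQ$ in hinge $k+1$.

Side $k$ of $C_{n+1}$ consists of $QQ'$ in hinge $k$ and the adjoining sides of two fillers. Its units are single edges, except that the $H$--edges in columns $2j-1$ and $2j$ form one unit when $2j\leq m$.

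All interior vertices of $D$ have angle $2\pi$. In either structure, the developing map takes the shift to a quarter turn. Hence the $C_n$ develop onto concentric squares, and each ring covers the region between two of them. So $D$ is the universal cover of the plane minus an open square.

Hinge $k$ lies outside the padded square, in a quadrant whose apex is inside that square and which is spanned by the outward normals of sides $k$ and $k+1$. Its polar angles therefore lie in the range covered by these two sides. The normal of $QQ'$ is that of side $k$ in $X$, and that of side $k+1$ in $Y$. By induction, the polar angles on side $0$ of $C_n$ lie in
\begin{equation}\label{eq:angle}
[-\pi/4,\pi/4]\ \text{ in }X,\qquad n\pi/2+[-\pi/4,\pi/4]\ \text{ in }Y.
\end{equation}

\medskip\noindent\emph{The labels.}
Every label includes the sort, lengths and directions of the edge. Apart from directions, the labels will be shift invariant. Opposite edges of a product cell, in the padding or a filler, have the same label and orientation. Orient $Z$--edges and $E$--edges counterclockwise, and the radial $F$--edges of a strip outward. The $Z$-- and $F$--edges carry nothing more, and an $S$--edge of a hinge carries its grid label.

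Work in one ring. The \emph{index} of an $A$--edge or $H$--edge of a hinge is its column number if it is horizontal, and its row number if it is vertical. For $m<s\leq p$, one row of each converter starts at the top of column $s$ of one hinge and ends at the left of row $s$ of the next. Give its radial edges index $s$. They will carry values $\eta\in\F_3$, beginning with $\eta_s^-$ and ending with $\eta_s^+$. For other $s$ put $\eta_s^\pm:=0$.

In the notched hinge, let $\mu_s$ be the grid label at the top of column $s$, and let $\gamma_s$ be the grid label at the left end of row $s$. Let $\delta_s$ be the list consisting of
\[a_s,\ b_s,\ \mu_s,\ \gamma_s,\ \eta_s^\pm,\ \text{the signs of $s-m-1$ and $s-p$},\]
and the grid labels at the bottom of column $s$ and at the top of its joint. Let $s\mapsto s'$ exchange $2j-1$ and $2j$. This commutes with $s\mapsto s^*$. Put
\[\xi_s:=(\delta_s,\delta_{s'},\delta_{s^*},\delta_{s'^*}).\]
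Then $\xi_s$ determines $\xi_{s'}$ and $\xi_{s^*}$. Edges of index $s$ carry the following data:
\begin{center}
\begin{tabular}{ll}
$H$--edge with grid label $\mu$ & $(\mu,\xi_s)$\\
horizontal $A$--edge with grid label $\mu$ & $(\mu,\gamma_s,\eta_s^-,\xi_s)$\\
vertical $A$--edge with grid label $\gamma$ & $(\mu_s,\gamma,\eta_s^+,\xi_s)$\\
radial edge of a converter, with value $\eta$ & $(\mu_s,\gamma_s,\eta,\xi_s)$
\end{tabular}
\end{center}
These agree wherever edges are glued. All labels so far belong to a finite set that does not depend on $\lambda$ or on the ring.

Choose $\lambda$ so that the labeled paths of one or two such edges, with directions forgotten, can be encoded injectively by vectors in $\F_3^\lambda$. Each unit on the inner or outer side of a converter then has a vector. The $E$--edges will also carry vectors, subject to the following rule. If a converter cell has $(c_1,\dots,c_\lambda)$ on its inner side and $\eta$ on its first radial side, then it has
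\begin{equation}\label{eq:rule}
(c_2,\dots,c_\lambda,c_1+\eta)\quad\text{and}\quad\eta-c_1
\end{equation}
on its outer side and second radial side. Any two adjacent sides determine the others.

We must choose the $\eta_s^-$ so that the rule produces the required outer vectors. Those vectors do not depend on the choice, since the outer edges have indices $s\leq m$, for which none of $s,s',s^*,s'^*$ lies in $(m,p]$. Record the first coordinates along a row as an element $f\in\F_3[u]/(u^{3q})$. A row with starting value $\eta$ replaces $f$ by
\[Rf+\frac{\eta}{1-u},\qquad R:=\frac{1+u}{1-u},\]
and cycles the coordinates. Each coordinate is acted on by $3q$ rows. Since $R-1$ is $u$ times a unit, the elements $1,R,\dots,R^{3q-1}$ span the ring. Hence every sequence of outer vectors can be attained.

\medskip\noindent\emph{Determinism.}
Cells have boundedly many edges, so there are finitely many types. Observe first that the joint in column $s$ is determined, up to directions, by either $\xi_s$ or $\xi_{s^*}$. Indeed, its top grid label determines its shape and the lengths of its $S$--edges by (\ref{g:know}), and its other grid labels by (\ref{g:det}) and (\ref{g:quiet}). The remaining data are listed in $\xi_s$.

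Now consider a corner in either structure. In each case below, the directions of its two edges determine the directions of the other edges of the cell.

If it joins an $F$--edge to an edge of sort $F$, $Z$, $S$ or $H$, or joins two $S$--edges, then it belongs to a product cell and determines that cell.

A corner of a converter cell joins an $A$--edge of index in $(m,p]$ to one of the following: an edge of sort $E$, $F$, $Z$ or $H$; an $S$--edge perpendicular to it in both structures; or an $A$--edge of index at most $m$. No other cell has such a corner. The label of the radial edge says whether the row is the first or the last. If the other edge has $X$--length $1/2$, its entry $\xi_s$ determines the other half of its unit. So \eqref{eq:rule} determines the cell.

Any other corner joining two $A$--edges belongs to a square or a joint. The directions tell which edge is horizontal, and (\ref{g:know}) tells whether the cell is a joint. A joint is determined, as observed above. For a square, (\ref{g:det}) gives the grid labels, and the other data agree on opposite sides.

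Any other corner joining an $A$--edge to an $S$--edge belongs to a joint. The $A$--edge is the horizontal one in $X$ and the vertical one in $Y$, so it determines the joint.

The remaining corners join an $H$--edge to an $S$--edge. By (\ref{g:know}), the $H$--edge tells whether the cell is a brick or a joint, and gives its shape and lengths. A brick of height one is determined by (\ref{g:det}). In a taller brick all vertical grid labels are $1$ by (\ref{g:quiet}), so (\ref{g:det}) can be applied repeatedly.

\medskip\noindent\emph{Conclusion.}
Let $K$ be given by Proposition~\ref{prop:npc}. In the link of $K$, the distance between consecutive edges of $\alpha$ is an odd multiple of $\pi/2$, because they are perpendicular. It is not $\pi/2$, because no corner joins two $Z$--edges. So it is the value $3\pi/2$ realized in $D$.

Thus $D\to K$ is locally an isometric embedding along the boundary as well, and $D$ embeds isometrically in the universal cover \cite[Proposition~II.4.14]{BriHae99}. The labels of $\alpha$ have period four, so it is an axis, and it bounds no flat half-plane.

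Let $z_n$ be a vertex on side $0$ of $C_n$. By \eqref{eq:angle}, in $X$ these vertices go to infinity in the half-plane bounded by the line through side $0$ of $\alpha$. In $Y$ their polar angles tend to infinity, so the geodesics from $\alpha(0)$ to $z_n$ follow $\alpha$ for arbitrarily long times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Take the wedge of a circle and two copies of $K$, one with each structure. Exchanging the copies defines an automorphism of the fundamental group. In the universal cover, the rays that leave the vertices $z_n$ along lifts of the circle are contracting. For the $Y$--copy their endpoints converge to $\alpha(\infty)$. For the $X$--copy they accumulate only in the boundary of a flat half-plane, and so at no contracting point.
\end{proof}

\section{Non-homeomorphic boundaries}
We now decorate the example so that the topology of the boundary remembers the sequence $z_n$.

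From now on, let $K$ be a wedge of $r$ copies of the complex from Proposition~\ref{prop:spiral}. Choosing $X$ or $Y$ on each copy gives $2^r$ structures. Let $a_1,\dots,a_l$ be the edges of $K$. Wedge on $m\geq l+2$ unit circles $t_1,\dots,t_m$, called \emph{petals}.

A \emph{turn} is a reduced path $t_i^{\pm1}t_j^{\pm1}$ or $t_i^{\pm1}a_k^{\pm1}t_j^{\pm1}$, up to reversal. At each end of a petal there are
\[d:=2m(2l+1)-1\]
ways to continue it to a turn. Pairing the continuations at the two ends of each petal produces closed local geodesics $w_1,w_2,\dots$ that together contain every turn exactly once. The loops
\begin{equation}\label{eq:loops}
t_i\ \ (i\leq m),\qquad t_1t_2\cdots t_m,\qquad a_it_i\ \ (i\leq l)
\end{equation}
use distinct turns, so we may choose the pairing so that they are among the $w_j$.

Let $M$ be a compact non-positively curved square complex whose fundamental group is hyperbolic with Menger curve boundary. Let $c$ be a closed local geodesic in its 1--skeleton that is not a proper power. For example, in a product of five tripods take the points that have at most two coordinates which are not leaves, these being cyclically adjacent. The universal cover is Bourdon's building $I_{5,3}$, whose boundary is a Menger curve \cite{Bou97,DymOsa07}. Fixing coordinates $2$, $4$ and $5$ at leaves gives a locally convex graph that is a retract, and any embedded cycle in it serves as $c$. We use only that no finite set disconnects the Menger curve.

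For each $j$, rescale $j$ copies of $M$ so that $c$ has the length of $w_j$, and join each copy of $c$ to $w_j$ by a flat annulus. The result is non-positively curved \cite[Proposition~II.11.13]{BriHae99}, and is a square complex after rescaling and subdividing. Its fundamental group $G$ does not depend on the structure.

Fix a structure, let $\widetilde X$ be the universal cover, and put $\Omega:=\bdry_c^{Gp}\widetilde X$. Then $\widetilde X$ is a tree of convex subspaces, joined by strips. These are \emph{bases}, which cover the wedge of $K$ and the petals, and \emph{pieces}, which cover copies of $M$. A lift of $w_j$ is a \emph{line of weight $j$}, and its endpoints are \emph{marked points}. It is joined to $j$ pieces.

Each petal edge lies on $d$ lines, and two lines share at most one petal edge. Distinct lifts of $c$ in a piece have disjoint endpoints. Hence distinct lines have disjoint endpoints.

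By Dahmani's combination theorem \cite{Dah03}, $G$ is hyperbolic relative to $\pi_1K$. In a relatively hyperbolic space, a geodesic is Morse if, for each $\rho$, it meets the $\rho$--neighborhoods of the peripheral sets in sets of uniformly bounded diameter. This is a standard consequence of \cite[Theorem~1.12]{DruSap05}. It applies to rays in pieces, and to \emph{admissible} rays in bases, by which we mean rays made of successive turns. So their endpoints lie in $\Omega$. In particular the marked points lie in $\Omega$, and they are dense because they form a $G$--invariant set.

The geodesic $\alpha$ also remains contracting. A path in the link that leaves and returns to the link of $K$ through the annuli has length at least $2\pi$, so $\alpha$ still bounds no flat half-plane.

\begin{lemma}\label{lem:cuts}\mbox{}
\begin{enumerate}
\item A pair of points disconnects $\Omega$ if and only if it is the pair of endpoints of a line. If the line has weight $j$, the complement has $j+1$ components.
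\item A set consisting of one endpoint from each of $d$ lines disconnects $\Omega$ if and only if these are the lines through a petal edge $e$. In that case, any partition of the complement into two non-empty open sets divides the remaining marked points of the base containing $e$ according to their side of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
A line $L$ of weight $j$ divides $\widetilde X$ into $j+1$ closed convex sets that meet only in $L$. Their boundaries are closed, cover $\bdry\widetilde X$, and meet only in the endpoints of $L$. Each contains other marked points. So the complement of the endpoints in $\Omega$ has at least $j+1$ components.

Next, cut a base at the midpoint of a petal edge $e$. Add to each half everything attached along its lines that miss $e$, obtaining closed convex sets $X_+$ and $X_-$. For each line $L$ through $e$, let $X_L$ be the union of $L$ and everything attached along it. The boundaries of these $d+2$ sets cover $\bdry\widetilde X$. They are disjoint, except that $\bdry X_L$ meets each of $\bdry X_\pm$ in one endpoint of $L$. Removing one endpoint of each $L$ therefore disconnects $\Omega$.

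For the converses, let $S\subset\Omega$ have at most $d$ points, and let $f\from\Omega\setminus S\to\{0,1\}$ be continuous.

\textbf{Claim:} Suppose $f$ is not constant on the marked points of a base $B$. Then $S$ consists of one endpoint of each line through a petal edge $e$ of $B$, and $f$ divides the marked points of $B$ outside $S$ according to their side of $e$.

The function $f$ is constant on the boundary of each piece, minus $S$. Suppose it is also constant on the marked points of each base. A line with an endpoint outside $S$ forces the values on its base and on its pieces to agree. If every line has such an endpoint, then $f$ is constant, by density of the marked points. If $S$ is the pair of endpoints of a line of weight $j$, then $f$ is constant on each of the $j+1$ parts found above. Thus the Claim implies the lemma.

\medskip
To prove the Claim, let $T$ be the tree obtained from $B$ by collapsing each copy of $\widetilde K$ to a vertex. Its edges are the petal edges. For a vertex $x$ of $T$, let $W_x$ be the graph whose vertices are the edges at $x$, two being adjacent if a line passes through both.

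The vertices of $W_x$ fall into \emph{fibers} of size $2m$, one for each vertex of $\widetilde K$. Two of them are adjacent precisely when their fibers are equal or adjacent in $\widetilde K$. Hence $W_x$ is $d$--regular, it stays connected when two vertices are deleted, and the neighbors of any vertex span a connected subgraph.

Say that a function \emph{splits} an edge or a line if it has different values at the two ends. We need two facts about non-constant functions to $\{0,1\}$.
\begin{enumerate}
\item[(W1)] Such a function on $W_x$ minus a vertex splits at least $d-1$ edges.
\item[(W2)] If such a function on $W_x$ splits at most $d$ edges, then it takes one of its values only once.
\end{enumerate}
Indeed, if it is constant on fibers, it splits at least $2m(2m-1)>d$ edges between two adjacent fibers. Otherwise it splits an edge $uu'$ in a fiber, and also an edge from each of the $d-1$ common neighbors to $\{u,u'\}$, apart from a deleted one. If no further edge of $W_x$ is split, the function is constant on $W_x\setminus\{u,u'\}$.

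Some points of $S$ may be ends of $T$. Call these ends \emph{bad}. Note that $f$ does not split a line whose endpoints are both outside $S$, since they lie in the boundary of a common piece.

Suppose first that there is no bad end beyond an oriented edge $e$. The admissible rays that begin with $e$ form a locally finite convex tree, so their endpoints form a compact set $\Lambda_e\subset\Omega\setminus S$. By compactness, $f$ is constant on $\Lambda_{e'}$ for all petal edges $e'$ sufficiently deep in this tree.

If $f$ is constant on $\Lambda_{e''}$ for every admissible successor $e''$ of $e'$, then these constants agree. This is because the successors span a connected subgraph of some $W_x$, and each edge of that subgraph is an unsplit line with endpoints in the two corresponding sets. By downward induction, $f$ is constant on $\Lambda_e$.

The same holds for every edge beyond $e$. Since each $W_x$ minus a vertex is connected, all of these constants agree. So $f$ is constant on the marked points beyond $e$.

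Suppose next that there is exactly one bad end beyond $e$. Follow the ray from $e$ to that end. At each vertex $x$ of the ray, all side branches have the same value, because $W_x$ minus two vertices is connected. Of the $d$ lines through an edge of the ray, at most two contain the preceding or the following edge. Any other line equates the values at two consecutive vertices. Again $f$ is constant on the marked points beyond $e$ that are not in $S$.

There is therefore a finite non-empty subtree $T_0$ such that $f$ is constant on the marked points beyond each edge leaving $T_0$. Extend $f$ to the marked points of $B$ in $S$ so that this remains true, and then take $T_0$ minimal. Every split line has an endpoint in $S$, so at most $d$ lines are split.

If $T_0$ has an edge, it has two leaves. By minimality and (W1), each leaf lies on $d-1$ split lines that meet $T_0$ only there. This is impossible, since $2d-2>d$. So $T_0$ is a vertex, and (W2) provides the edge $e$. All $d$ lines through $e$ are split, which accounts for all of $S$.
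\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the $2^r$ structures have pairwise non-homeomorphic boundaries. Suppose $\psi\from\Omega\to\Omega'$ is a homeomorphism between the boundaries of two of them. After exchanging them if necessary, some copy of the complex from Proposition~\ref{prop:spiral} has structure $Y$ in the first and $X$ in the second. The bases, lines and petal edges of the two universal covers are naturally identified.

By Lemma~\ref{lem:cuts}, $\psi$ induces a bijection of lines that preserves weights, and a bijection of petal edges that preserves incidence with lines. It therefore takes bases to bases. It also preserves, up to finite sets, the partitions of marked points defined by petal edges. Hence it preserves their nesting, and so induces isomorphisms of the trees $T$.

Now use the loops \eqref{eq:loops}. The lines covering $t_i$ show that $\psi$ preserves the label of a petal edge. The lines covering $t_1\cdots t_m$ show that it preserves the orientation, since $m\geq3$. In $W_x$, these two families of lines form a subgraph whose components are the fibers. So $\psi$ induces a bijection between the vertices of corresponding copies of $\widetilde K$. The lines covering $a_it_i$ show that this bijection preserves labeled oriented edges. On each copy of $\widetilde K$ it therefore agrees with an element of $G$.

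Take $\alpha$ and $z_n$ from the copy on which the structures differ. Let $\zeta_n$ be the forward endpoint of the line through $z_n$ that covers $t_1$. We have shown that there is a $g\in G$ with $\psi(\zeta_n)=g\zeta_n$ for all $n$.

The ray from $\alpha(0)$ to $\zeta_n$ passes through $z_n$. In $\Omega$, therefore, the $\zeta_n$ converge to $\alpha(\infty)$. By continuity of $g^{-1}\psi$, they also converge in $\Omega'$. But in the second structure they accumulate only in the boundary of a flat half-plane, which is disjoint from $\Omega'$. This is a contradiction.
\end{proof}

Two questions are left open. The group in Theorem~\ref{thm:main} depends on $n$. Can the cubulations of a single group give infinitely many homeomorphism types? And can two non-positively curved Riemannian metrics on a closed manifold give non-homeomorphic contracting boundaries?

\end{document}
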